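\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Int}{int}

\title{Orientable Orbifolds That Are Not Noncollapsed Ricci Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
S.~Zhou proved that every isolated quotient singularity $\R^{4}/\Gamma$, once its cone angle is narrowed, is a noncollapsed limit of manifolds of nonnegative Ricci curvature. The quotient singularities known not to occur in noncollapsed Ricci limits have all been nonorientable. We prove that orientability is not enough. For every $n\ge 7$ there is a group $\Gamma<SO(n)$ of order four such that $\R^{n}/\Gamma$ is not a noncollapsed Ricci limit, however the cone angle is changed. For every $n\ge 6$ there is a closed orientable Einstein $n$-orbifold that is not such a limit. The obstruction is a bordism class, and we show that it vanishes in all lower dimensions.
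\end{abstract}
\maketitle

\section{Introduction}

This note concerns the problem of deciding which Riemannian orbifolds can be approximated by manifolds of the same dimension with a uniform lower bound on Ricci curvature. By a \emph{noncollapsed Ricci limit} of dimension $n$ we mean a pointed Gromov--Hausdorff limit of complete $n$-manifolds $(M_{i},p_{i})$ with $\Ric\ge -K$ and $\operatorname{vol}B_{1}(p_{i})\ge v>0$.

Synthetic curvature conditions are no help here, since every closed Riemannian $n$-orbifold is a noncollapsed $\mathrm{RCD}(-K,n)$ space for some $K$ \cite{GKMS}. For isolated singularities in dimension four the local question was raised by E.~Bru\`e, A.~Pigati and D.~Semola \cite[Question 1.15]{BPS}, and it has a positive answer. Write $S^{n-1}_{\delta}$ for the round sphere of radius $\delta$.

\begin{thm}[Zhou \cite{Zhou}]\label{thm:zhou}
If a finite group $\Gamma<O(4)$ acts freely on $S^{3}$, then for some $\delta>0$ the cone $C(S^{3}_{\delta}/\Gamma)$ is the asymptotic cone of a complete $4$-manifold with $\Ric\ge 0$.
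\end{thm}

These groups all preserve orientation. So far as we know, every earlier negative result for orbifolds depends on a local group that does not. J.~Cheeger and T.~H.~Colding \cite{CC} excluded reflections, and the cone $\R^{n-3}\times C(\RP^{2})$ is excluded in \cite{BPS}. C.~Brena, Bru\`e and Pigati \cite{BBP} proved that the locally nonorientable points of a noncollapsed Ricci limit have codimension at least five. There is also the familiar requirement that the smooth cross-section of an isolated conical singularity be a boundary; compare \cite{CN}. It rules out $\R^{2m+1}/\{\pm1\}$, but it says nothing about orientable orbifolds, because orientable spherical space forms bound. Orientable orbifolds have been ruled out under stronger hypotheses on the approximating manifolds, such as a lower bound on sectional curvature \cite{Kapovitch} or the Einstein equation \cite{Ozuch}.

Our results do not depend on the metric, and we build this into a definition. A point of an orbifold is \emph{singular} if its local group is nontrivial. A point of a noncollapsed Ricci limit is \emph{regular} if its tangent cones are Euclidean. We call an orbifold \emph{Ricci smoothable} if it is homeomorphic to an open subset of a noncollapsed Ricci limit of the same dimension, by a homeomorphism taking nonsingular points to regular points. It is Ricci smoothable \emph{at a point} if some neighborhood of that point is Ricci smoothable.

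Let $\Gamma(a,b,c)$ be the group of order four acting on $\R^{a}\oplus\R^{b}\oplus\R^{c}$, whose nontrivial elements are $+1$ on one summand and $-1$ on the other two. It preserves orientation exactly when $a$, $b$, $c$ have the same parity.

\begin{thm}\label{thm:cones}
Let $a\le b\le c$ be odd positive integers. Suppose that $a<b$, or that $c-a$ is not divisible by the least power of $2$ exceeding $a$. Then for every $k\ge 0$ the orientable orbifold
\[
\R^{k}\times\bigl(\R^{a+b+c}/\Gamma(a,b,c)\bigr)
\]
is not Ricci smoothable at the origin.
\end{thm}

The smallest case is $(a,b,c)=(1,3,3)$. Thus for every $n\ge 7$ there is a group $\Gamma<SO(n)$ of order four such that no cone $C(S^{n-1}_{\delta}/\Gamma)$ is a noncollapsed Ricci limit. In particular none of these cones is the asymptotic cone of an $n$-manifold with $\Ric\ge0$ and Euclidean volume growth.

Among groups of diagonal sign changes, failure is the rule as soon as the evident complex structure is missing.

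\begin{thm}\label{thm:generic}
Fix $\Gamma=(\Z/2)^{r}$, $r\ge 2$, and consider the $T^{2^{r}}$ real representations $\R^{n}$ of $\Gamma$ in which every character has multiplicity between $1$ and $T$. The number of these in which some nontrivial character has odd multiplicity, and for which $\R^{n}/\Gamma$ is Ricci smoothable at the origin, is $o(T^{2^{r}})$ as $T\to\infty$.
\end{thm}

It follows that neither a spin structure nor the vanishing of any fixed number of Stiefel--Whitney classes of the representation is sufficient (Corollary \ref{cor:spin}).

For closed orbifolds the obstruction appears one dimension earlier. It does so even when the only singularity is $\R^{n-4}\times(\R^{4}/\{\pm1\})$, a space that is a limit of Ricci-flat products of $\R^{n-4}$ with the Eguchi--Hanson manifold.

\begin{thm}\label{thm:closed}
For every $n\ge 6$ there is a closed orientable Einstein $n$-orbifold, all of whose singularities are modeled on $\R^{n-4}\times(\R^{4}/\{\pm1\})$, that is not Ricci smoothable. For $n\ge 7$ it can be chosen to be flat, with an unbranched double cover that is a noncollapsed limit of Ricci-flat manifolds.
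\end{thm}

Finally we determine how far the method reaches. By a \emph{resolution} of an $n$-orbifold $X$ we mean a proper map from a smooth $n$-manifold without boundary to $X$ that is a homeomorphism over the nonsingular points. No condition is imposed over the singular set. Our obstruction vanishes whenever a resolution exists.

\begin{thm}\label{thm:resolution}
The following orbifolds have resolutions:
\begin{enumerate}[a.]
\item every closed orientable orbifold of dimension at most $5$;
\item every quotient $\R^{n}/\Gamma$ with $\Gamma<SO(n)$ finite and $n\le 6$;
\item every quotient $\R^{n}/\Gamma$ with $\Gamma<SO(n)$ isomorphic to $(\Z/2)^{2}$, other than those in Theorem \ref{thm:cones}.
\end{enumerate}
\end{thm}

So the dimensions $6$ and $7$, and the list of triples in Theorem \ref{thm:cones}, are exact for the topological problem. We do not decide whether the orbifolds in Theorem \ref{thm:resolution} are all Ricci smoothable.

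\section{Proof of Theorem \ref{thm:cones}}

Cohomology has coefficients in $\F_{2}$, and bordism is unoriented. Let $\pi:L\to Z$ be a map from a closed smooth manifold to a finite complex. Its \emph{Stiefel--Whitney numbers} are the numbers
\[
\langle p(w(L))\cdot\pi^{*}\alpha,[L]\rangle ,
\]
where $\alpha\in H^{*}(Z)$ and $p(w(L))$ is a polynomial in $w_{1}(L),w_{2}(L),\dots$. By a theorem of P.~E.~Conner and E.~E.~Floyd \cite[(17.2)]{CF}, they all vanish if and only if $\pi$ \emph{bounds}, that is, extends over a compact smooth manifold with boundary $L$.

Using the bordism class of a link over a stratum as an obstruction to resolving singularities goes back to D.~Sullivan \cite{Sullivan}. We show that this class also obstructs approximation with a lower Ricci bound. The only geometric input is the following consequence of volume convergence and the intrinsic Reifenberg theorem; see also G.~Perelman \cite{Perelman}.

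\begin{prop}[Cheeger--Colding {\cite[Appendix 1]{CC}}]\label{prop:cc}
There is $\epsilon=\epsilon(n)>0$ with the following property. Let $M$ be a complete $n$-manifold with $\Ric\ge-\epsilon r^{-2}$, and suppose that $B_{r}(p)$ is within Gromov--Hausdorff distance $\epsilon r$ of a ball of radius $r$ in $\R^{n}$. Then $B_{s}(x)$ is contractible in $B_{2s}(x)$ for all $x\in B_{\epsilon r}(p)$ and $s<\epsilon r$. \qed
\end{prop}

Let $M_{i}\to Y$ be a noncollapsed Ricci limit. Embed $Y$ and all the $M_{i}$ isometrically in one Banach space $E$, in such a way that the convergence is Hausdorff convergence on bounded sets. The next lemma is standard in the study of uniformly locally contractible spaces; compare P.~Petersen \cite{Petersen}.

\begin{lem}\label{lem:approx}
Let $K\subset Y$ be compact, and let either $T_{i}=M_{i}$ for all $i$, or $T_{i}=Y$ for all $i$. Assume that for each $\eta>0$ there is $\delta>0$ such that, for large $i$, every $\delta$-ball of $T_{i}$ centered within $\delta$ of $K$ is contractible in the concentric $\eta$-ball. Let $(P_{i},Q_{i})$ be finite polyhedral pairs of bounded dimension, and let $\phi_{i}:(P_{i},Q_{i})\to(E,T_{i})$ be maps with $\sup\operatorname{dist}(\phi_{i}(x),K)\to0$. Then for large $i$ there are maps $\psi_{i}:P_{i}\to T_{i}$, equal to $\phi_{i}$ on $Q_{i}$, with $\sup\|\psi_{i}-\phi_{i}\|\to0$.
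\end{lem}

\begin{proof}
Subdivide $P_{i}$ so that the images of its simplices have diameter $o(1)$. Put $\psi_{i}=\phi_{i}$ on $Q_{i}$, and send each remaining vertex $x$ to a point of $T_{i}$ at distance $o(1)$ from $\phi_{i}(x)$. Suppose $\psi_{i}$ has been defined on the $j$-skeleton, uniformly $o(1)$-close to $\phi_{i}$. The boundary of each $(j+1)$-simplex then has image of diameter $o(1)$, at distance $o(1)$ from $K$. By the assumption, $\psi_{i}$ extends over the simplex with image of diameter $o(1)$. All these estimates are uniform over the simplices, and the number of steps is bounded.
\end{proof}

Now let $\pi:L\to Z$ be a smooth fiber bundle of closed connected manifolds. Write $C(\pi)$ for its open mapping cylinder, obtained from $L\times[0,\infty)$ by collapsing $L\times\{0\}$ onto $Z$. Let $t$ be the coordinate in $[0,\infty)$.

\begin{prop}\label{prop:obstruction}
Suppose that $C(\pi)\times\R^{k}$ is homeomorphic to an open subset of a noncollapsed Ricci limit $Y$ of dimension $n=\dim L+1+k$, and that all points with $t>0$ correspond to regular points. Then $\pi$ bounds.
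\end{prop}

\begin{proof}
Identify $C(\pi)\times\R^{k}$ with its image, and let $u$ be the coordinate in $\R^{k}$. For $R>1$ define compact subsets of $Y$ by
\[
K_{R}=\{t\le R,\ |u|\le R\},\qquad A_{R}=K_{R}\cap\{t\ge 1/R\}.
\]
We regard $L$ as the subset $\{t=1,\ u=0\}$.

Lemma \ref{lem:approx} applies to $K=K_{4}$ and $T_{i}=Y$, because $C(\pi)\times\R^{k}$ is locally contractible and open in $Y$. It also applies to $K=A_{4}$ and $T_{i}=M_{i}$. Indeed, a point $y\in A_{4}$ is regular. So there is a radius $r$ for which the hypothesis of Proposition \ref{prop:cc} holds, for all large $i$, at points $y_{i}\in M_{i}$ converging to $y$. Finitely many of the balls $B_{\epsilon r/2}(y)$ cover $A_{4}$.

We first construct maps in both directions. Choose $\epsilon_{i}\to0$ so that every point of $M_{i}$ within distance $1$ of $K_{4}$ is within $\epsilon_{i}$ of $Y$. Triangulate $M_{i}$ with mesh less than $\epsilon_{i}$, and let $P_{i}$ be the union of the closed simplices that meet the open $2\epsilon_{i}$-neighborhood of $K_{4}$ in $E$. Since $K_{4}$ is a neighborhood of $K_{3}$ in $Y$, there is $\eta>0$ such that $\Int P_{i}$ contains all points of $M_{i}$ within $\eta$ of $K_{3}$, for large $i$. Applied to the inclusions of $P_{i}$ and of $A_{4}$ in $E$, the lemma gives maps
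\[
f=f_{i}:P_{i}\to C(\pi)\times\R^{k},\qquad g=g_{i}:A_{4}\to M_{i}
\]
that move points by $o(1)$. For large $i$ the compact sets $f^{-1}(K_{3})$ and $g(A_{3})$ lie in $\Int P_{i}$.

Next we cut out a bordism. After an arbitrarily small perturbation of $f$, we may assume that $u\circ f$ is smooth on $\Int P_{i}$ with $0$ as a regular value, and that $f$ is smooth on $f^{-1}(\Int A_{3})$ and transverse to $L$. Then
\[
W=f^{-1}\{t\le 1,\ u=0\}
\]
is a compact smooth manifold with boundary $L'=f^{-1}(L)$, and $L'$ has trivial normal bundle in $M_{i}$. Let $F:L'\to L$ be the restriction of $f$. Composing $f$ with the projection $C(\pi)\times\R^{k}\to Z$ extends $\pi F$ over $W$. So $\pi F$ bounds, and it suffices to show that $\pi F$ and $\pi$ have the same Stiefel--Whitney numbers.

We claim that $F$ has odd degree for large $i$. Fix $z\in L$ and a closed $n$-disk $D\subset\Int A_{2}$ with $z$ in its interior. Choose regular values $z_{i}$ of $F$ converging to $z$. They are also regular values of $f$. The maps $fg|D$ converge uniformly to the inclusion, so their mod $2$ degree over $z_{i}$ is eventually $1$. The finite set $f^{-1}(z_{i})$ converges to $z$ in $E$. It therefore lies in a metric ball of $M_{i}$ that misses $g(\partial D)$. As this ball is connected, $g|D$ has the same mod $2$ degree $e$ over all points of $f^{-1}(z_{i})$. The product formula for degrees gives
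\[
1\equiv e\cdot\#f^{-1}(z_{i})\pmod 2 .
\]
Since $F^{-1}(z_{i})=f^{-1}(z_{i})$, the claim follows.

Finally we compare tangent bundles. The inclusion $L'\to M_{i}$ and the map $gF$ are $o(1)$-close. Applying the lemma to the straight-line homotopy in $E$, on the pair $(L'\times[0,1],L'\times\{0,1\})$, we see that they are homotopic in $M_{i}$. Hence $TL'$ is stably isomorphic to $F^{*}\xi$, where $\xi=(g|L)^{*}TM_{i}$. Write $v=Sq^{-1}w$ for the total Wu class, so that $v(L')=F^{*}v(\xi)$. For every $\beta\in H^{*}(L)$, Wu's formula and the odd degree give
\[
\langle v(\xi)\beta,[L]\rangle=\langle v(L')F^{*}\beta,[L']\rangle
=\langle Sq\,F^{*}\beta,[L']\rangle=\langle Sq\,\beta,[L]\rangle
=\langle v(L)\beta,[L]\rangle .
\]
By Poincar\'e duality $v(\xi)=v(L)$. Therefore $w(L')=F^{*}w(L)$. Using the odd degree once more, we conclude that $\pi F$ and $\pi$ have the same Stiefel--Whitney numbers.
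\end{proof}

\begin{remark}
The same conclusion holds if $C(\pi)\times\R^{k}$ is an open subset of an orbifold with a resolution $\rho$, and the points with $t>0$ are nonsingular. One takes $f$ to be a small perturbation of $\rho$, and $g=\rho^{-1}$.
\end{remark}

Along a stratum with local group $\{\pm1\}$, the bundle $\pi$ is a projective bundle. Let $V=\lambda_{1}\oplus\dots\oplus\lambda_{s}$ be a sum of real line bundles over a closed connected manifold $Z$, and let $\pi:L=P(V)\to Z$. Then $C(\pi)=V/\{\pm1\}$. We use the same letter for a line bundle and its class in $H^{1}$.

Let $x\in H^{1}(L)$ be the class of the tautological line bundle. Recall that $H^{*}(L)$ is free over $H^{*}(Z)$ on $1,x,\dots,x^{s-1}$, with the relation $Q(x)=0$, where $Q(x)=\prod_{j}(x+\lambda_{j})$. Integration along the fiber, denoted $\pi_{!}$, takes the coefficient of $x^{s-1}$. Also
\[
w(L)=\pi^{*}w(Z)\cdot\omega,\qquad \omega=\prod_{j}(1+x+\lambda_{j}).
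\]
We write $\omega_{j}$ for the part of $\omega$ of degree $j$, and $p(\omega)$ for a polynomial in the $\omega_{j}$.

\begin{prop}\label{prop:projective}
The map $\pi:P(V)\to Z$ bounds if and only if $\pi_{!}\,p(\omega)=0$ for every polynomial $p$. If it bounds, then for every polynomial $p$
\[
\sum_{j=1}^{s}p\bigl(w(V\otimes\lambda_{j})\bigr)=0\quad\text{in }H^{*}(Z).
\]
\end{prop}

\begin{proof}
Since $w(Z)$ is invertible, the components of $w(L)$ and those of $\omega$ generate the same $H^{*}(Z)$-subalgebra of $H^{*}(L)$. The first assertion now follows from the identity $\langle\beta\cdot\pi^{*}\alpha,[L]\rangle=\langle\pi_{!}\beta\cdot\alpha,[Z]\rangle$ and Poincar\'e duality in $Z$.

For the second, put $Q_{j}=\prod_{l\ne j}(x+\lambda_{l})$, so that $\omega_{s-1}=\sum_{j}Q_{j}$. For any $h\in H^{*}(Z)[x]$ we have $h(x)Q_{j}\equiv h(\lambda_{j})Q_{j}$ modulo $Q$, and $Q_{j}$ is monic of degree $s-1$. Hence $\pi_{!}(\omega_{s-1}h)=\sum_{j}h(\lambda_{j})$. Take $h=p(\omega)$, and note that the substitution $x=\lambda_{j}$ turns $\omega$ into $w(V\otimes\lambda_{j})$.
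\end{proof}

\begin{cor}\label{cor:ab}
Let $a$ and $b$ be odd, and let $\lambda$ be a line bundle over $Z$. If the map $P(a\lambda\oplus\R^{b})\to Z$ bounds, then $(1+\lambda)^{a}=(1+\lambda)^{b}$ in $H^{*}(Z)$.
\end{cor}

\begin{proof}
Here $\sum_{j}w(V\otimes\lambda_{j})=b(1+\lambda)^{a}+a(1+\lambda)^{b}$.
\end{proof}

\begin{proof}[Completion of Proof of Theorem \ref{thm:cones}]
Write $\Gamma=\Gamma(a,b,c)$, and consider the open set where the coordinate in $\R^{c}$ is nonzero. In polar coordinates on $\R^{c}$, it is
\[
\bigl((\R^{a}\oplus\R^{b})\times S^{c-1}\bigr)/\Gamma\ \times\ (0,\infty)\times\R^{k}.
\]
Dividing the first factor by the element $(-1,+1,-1)$ gives the vector bundle $V=a\lambda\oplus\R^{b}$ over $\RP^{c-1}$, where $\lambda$ is the tautological line bundle. The element $(-1,-1,+1)$ then acts as $-1$ on the fibers. So this open set is $C(\pi)\times\R^{k+1}$ for $\pi:P(V)\to\RP^{c-1}$, and its singular points are exactly those with $t=0$. By restricting the coordinates to small intervals, we find an open set of the same form in every neighborhood of the origin.

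Suppose that the orbifold is Ricci smoothable at the origin. By Proposition \ref{prop:obstruction} and Corollary \ref{cor:ab},
\begin{equation}\label{eq:abc}
(1+\lambda)^{b-a}=1\quad\text{in }\F_{2}[\lambda]/(\lambda^{c}).
\end{equation}
If $a<b$, the left side contains the term $\lambda^{b-a}$, which is nonzero because $b-a<c$. Hence $a=b$.

Now exchange the roles of the second and third summands. In place of \eqref{eq:abc} we obtain $(1+\lambda)^{c-a}=1$ in $\F_{2}[\lambda]/(\lambda^{a})$. Suppose $c>a$, and let $e$ be the largest power of $2$ dividing $c-a$. Then $(1+\lambda)^{c-a}=1+\lambda^{e}+\cdots$, so $e\ge a$. As $e$ is even and $a$ is odd, $e>a$. Thus in all cases $c-a$ is divisible by the least power of $2$ exceeding $a$. Together with $a=b$, this contradicts the hypothesis.
\end{proof}

\begin{remark}
For $(a,b,c)=(1,3,3)$ the manifold $L=(S^{3}\times S^{2})/\Gamma$ is orientable, with $w_{2}=\lambda x$ and $w_{3}=\lambda x^{2}+\lambda^{2}x$. So $w_{2}w_{3}=\lambda^{2}x^{3}\ne0$, and $L$ is not a boundary at all. The argument also shows that the round orientable $6$-orbifold $S^{6}/\Gamma(1,3,3)$ is not Ricci smoothable.
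\end{remark}

\section{Proof of Theorem \ref{thm:generic}}

Write $m_{\chi}$ for the multiplicity of the character $\chi$. There are only finitely many characters, so we may fix a nontrivial one, $\chi_{0}$, and count the representations with $m_{\chi_{0}}$ odd.

Choose $z\in\Gamma$ with $\chi_{0}(z)=-1$. Then $\Gamma=\langle z\rangle\times G$, where $G=\ker\chi_{0}$. Identify the characters that are trivial on $z$ with the elements of $\Phi=H^{1}(BG)$. The remaining characters are the products $\chi_{0}\phi$ with $\phi\in\Phi$. Denote the multiplicity of $\chi_{0}\phi$ by $\nu_{\phi}$. In particular $\nu_{0}$ is odd.

The group $G$ acts freely on the product of the unit spheres of the isotypic summands belonging to the nonzero elements of $\Phi$. Put
\[
Z=\Bigl(\prod_{0\ne\phi\in\Phi}S^{m_{\phi}-1}\Bigr)\Big/G,
\qquad V=\bigoplus_{\phi\in\Phi}\nu_{\phi}\,\phi ,
\]
where each $\phi$ is regarded as a line bundle over $Z$. If all the $m_{\phi}$ exceed $d+1$, then $Z$ is connected and $H^{d}(BG)\to H^{d}(Z)$ is injective. As in the preceding section, every neighborhood of the origin in $\R^{n}/\Gamma$ contains an open set $C(\pi)\times\R^{k}$ with singular set $\{t=0\}$, where $\pi:P(V)\to Z$.

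For $\psi\in\Phi$ put
\[
W_{\psi}(\nu)=\prod_{\phi\in\Phi}(1+\phi+\psi)^{\nu_{\phi}} .
\]
Its image in $H^{*}(Z)$ is $w(V\otimes\psi)$. By Propositions \ref{prop:obstruction} and \ref{prop:projective}, the quotient is not Ricci smoothable at the origin provided that there is a monomial $p$ of degree $d$ in the Stiefel--Whitney classes such that all the $m_{\phi}$ exceed $d+1$ and
\begin{equation}\label{eq:generic}
\sum_{\psi\in\Phi}\nu_{\psi}\,p\bigl(W_{\psi}(\nu)\bigr)\ne0\quad\text{in }H^{d}(BG).
\end{equation}

The terms of $W_{\psi}(\nu)$ of degree less than $2^{j}$ depend only on $\nu$ modulo $2^{j}$. So $W_{\psi}(\nu)$ makes sense, as a power series, for vectors $\nu$ of $2$-adic integers. For each $p$, condition \eqref{eq:generic} defines a union of residue classes modulo a power of $2$.

\begin{prop}\label{prop:adic}
Let $\nu$ be a vector of $2$-adic integers with $\nu_{0}$ odd and $\nu_{\psi}\ne\nu_{0}$ for all $\psi\ne0$. Then \eqref{eq:generic} holds for some monomial $p$.
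\end{prop}

\begin{proof}
We first observe that a relation $\prod_{\phi\ne0}(1+\phi)^{k_{\phi}}=1$, with $2$-adic exponents, forces all the $k_{\phi}$ to vanish. Otherwise, after extracting square roots, we may assume that some $k_{\phi}$ is odd. The product of the factors $1+\phi$ with $k_{\phi}$ odd is then the square of a power series, and hence the square of a polynomial. This contradicts unique factorization.

For $\psi\ne0$, the factor $1+\psi$ has exponent $\nu_{0}$ in $W_{\psi}(\nu)$ and exponent $\nu_{\psi}$ in $W_{0}(\nu)$. Hence $W_{\psi}(\nu)\ne W_{0}(\nu)$. Each map $p\mapsto p(W_{\psi}(\nu))$ is an algebra homomorphism from $\F_{2}[w_{1},w_{2},\dots]$ to the integral domain $H^{*}(BG)$. The one with $\psi=0$ differs from all the others, and it has coefficient $1$ in \eqref{eq:generic}. By Dedekind's lemma on the linear independence of distinct homomorphisms, the sum in \eqref{eq:generic} is nonzero on some monomial.
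\end{proof}

\begin{proof}[Completion of Proof of Theorem \ref{thm:generic}]
The vectors in Proposition \ref{prop:adic} have full Haar measure among those with $\nu_{0}$ odd. Let $\eta>0$. Since there are countably many monomials, we can choose finitely many, of degree at most $d$ say, such that the vectors with $\nu_{0}$ odd for which none of them satisfies \eqref{eq:generic} form a set of measure less than $\eta$. This set is a union of residue classes modulo a power of $2$, so its integer points have density less than $\eta$. The representations in which some multiplicity is at most $d+1$ have density zero. Hence those counted in the theorem have upper density at most $\eta$, for every $\eta>0$.
\end{proof}

\begin{cor}\label{cor:spin}
For every $d$ there is a finite group $\Gamma<SO(n)$, for some $n$, such that the classes $w_{1},\dots,w_{d}\in H^{*}(B\Gamma)$ of the representation vanish and $\R^{n}/\Gamma$ is not Ricci smoothable at the origin.
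\end{cor}

\begin{proof}
Take $\Gamma=(\Z/2)^{r}$ with $2^{r-1}>d\ge1$. The polynomial $\prod_{\chi}(X+\chi)$, with $\chi$ running over $H^{1}(B\Gamma)$, is additive in $X$, so it involves only the powers $X^{2^{j}}$. Hence the regular representation has $w_{1}=\dots=w_{d}=0$. The same holds for every representation whose multiplicities are all congruent to $1$ modulo $2^{r-1}$. These representations have positive density, so Theorem \ref{thm:generic} applies.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}: Closed orbifolds}

Corollary \ref{cor:ab}, with $a=1$ and $b=3$, shows that $\pi:P(\lambda\oplus\R^{3})\to Z$ does not bound if $\lambda^{2}\ne0$. By Proposition \ref{prop:obstruction} it suffices to find orbifolds of the required kinds in which a component $Z$ of the singular set has a neighborhood $(\lambda\oplus\R^{3})/\{\pm1\}$ with $\lambda^{2}\ne0$. Let $\sigma$ be the reflection $\operatorname{diag}(-1,1,1,1)$ of $\R^{4}$.

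\subsection{Einstein orbifolds, $n\ge6$}
Regard $S^{n-2}$ as a sphere in $\R^{4}\oplus\R^{n-5}$, and choose the radii so that $S^{2}\times S^{n-2}$ is Einstein. Let $X$ be its quotient by the commuting isometric involutions
\[
(x,y,y')\mapsto(x,-y,y'),\qquad (x,y,y')\mapsto(-x,\sigma y,y'),
\]
where $x\in S^{2}$, $y\in\R^{4}$ and $y'\in\R^{n-5}$. Both preserve orientation, the second because it reverses the orientation of each factor. The first is the only nontrivial element of the group that has fixed points. So the singular set is $\RP^{2}\times S^{n-6}$, and the singularities have the stated form. Each component has a neighborhood $(\lambda\oplus\R^{3})/\{\pm1\}$, where $\lambda$ is pulled back from the tautological line bundle of $\RP^{2}$. Thus $\lambda^{2}\ne0$. \qed

\subsection{Flat orbifolds, $n\ge7$}
The flat Klein bottle $B$ has $w_{1}(B)^{2}=0$, and it carries a line bundle $\mu$ with $\mu^{2}\ne0$. The circle bundle $P(\mu\oplus\R)$ over $B$ has structure group of order two, so its total space is a flat manifold. Put
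\[
Z=P(\mu\oplus\R)\times T^{n-7},\qquad \lambda=w_{1}(Z)=w_{1}(B)+\mu .
\]
The map $H^{*}(B)\to H^{*}(Z)$ is injective, so $\lambda^{2}=\mu^{2}\ne0$.

Let $\widetilde Z$ be the orientation cover of $Z$, with deck transformation $\tau$, and let $T^{4}=\R^{4}/\Z^{4}$. The involution $\tau\times\sigma$ acts freely on $\widetilde Z\times(T^{4}/\{\pm1\})$ and preserves orientation. The quotient $X$ is a closed orientable flat $n$-orbifold. Since $\sigma$ fixes the sixteen singular points of $T^{4}/\{\pm1\}$, the singular set of $X$ consists of sixteen copies of $Z$, each with a neighborhood $(\lambda\oplus\R^{3})/\{\pm1\}$. Hence $X$ is not Ricci smoothable.

On the other hand, the Kummer construction exhibits $T^{4}/\{\pm1\}$ as a noncollapsed limit of Ricci-flat K3 surfaces; see, for example, S.~K.~Donaldson \cite{Donaldson}. Their products with $\widetilde Z$ are Ricci-flat and converge to the double cover of $X$. \qed

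\section{Proof of Theorem \ref{thm:resolution}: Resolutions}

We begin with two constructions. Let $X$ be a closed orbifold whose singular set $S$ has a closed neighborhood $N$ that is the mapping cylinder of a map $\pi:\partial N\to S$, with $X\setminus\Int N$ a smooth manifold. Suppose that $\pi$ extends to a map $W\to S$, where $W$ is a compact smooth manifold with boundary $\partial N$. Then
\[
(X\setminus\Int N)\cup(\partial N\times[0,1])\cup W\longrightarrow X
\]
is a resolution.

Next let $\Gamma<SO(n)$ be finite and nontrivial, and suppose that $\Sigma=S^{n-1}/\Gamma$ has a resolution $M\to\Sigma$. We claim that $\R^{n}/\Gamma$ has one too. If $M=\partial W$, we map $W\cup(M\times[0,\infty))$ to the cone on $\Sigma$, sending $W$ to the vertex. So it is enough to arrange that $M$ bounds. If $\Sigma$ has a singular point, we add a second copy of $M$ and send it to that point. If not, then $\Gamma$ acts freely on $S^{n-1}$, the number $n$ is even, and we take $M=\Sigma$. A Sylow $2$-subgroup of $\Gamma$ is cyclic or generalized quaternion, and its action on $\R^{n}$ preserves a complex structure. So $\Sigma$ has a cover of odd degree whose tangent bundle is stably complex. Since $\dim\Sigma$ is odd, all its Stiefel--Whitney numbers vanish, and it bounds.

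In particular, (b) follows from (a).

\subsection{Closed orbifolds of dimension $n\le5$}
Triangulate the closed orientable orbifold $X$ with $S$ as a subcomplex, and let $N$ be a regular neighborhood of $S$. It is the mapping cylinder of a map $\pi:L=\partial N\to S$. The complement $X\setminus\Int N$ is a PL manifold of dimension at most $5$, so it has a smooth structure. The manifold $L$ is orientable. Also $\dim S\le n-2$, since the local groups contain no reflections.

We check that the Stiefel--Whitney numbers of $\pi$ vanish. Those involving no Stiefel--Whitney class vanish because $H^{n-1}(S)=0$. If $n\le4$ there are no others, since $w(L)=1$.

Let $n=5$. Then $w_{1}(L)=0$, and Wu's formulas give $v_{2}=w_{2}$, $w_{3}=Sq^{1}w_{2}$ and $w_{4}=w_{2}^{2}$. For $\alpha\in H^{2}(S)$ and $\beta\in H^{1}(S)$ we obtain
\[
w_{2}\cdot\pi^{*}\alpha=\pi^{*}(\alpha^{2})=0,\qquad
w_{3}\cdot\pi^{*}\beta=w_{2}\cdot\pi^{*}(\beta^{2})=0 .
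\]
The remaining numbers are sums of the mod $2$ Euler characteristics $\chi(\partial N_{0})$, where $N_{0}$ is a component of $N$. But $N_{0}$ is a compact oriented rational homology $5$-manifold with boundary. Its double has Euler characteristic zero, so $\chi(\partial N_{0})=2\chi(N_{0})$ is even. Hence $\pi$ bounds, and $X$ has a resolution. \qed

\subsection{Groups of order four}
Up to conjugacy and a trivial summand, which may be discarded, $\Gamma=\Gamma(a,b,c)$ with $a\le b\le c$ of the same parity. If they are even, the quotient is a complex algebraic variety, and Hironaka's theorem provides a resolution.

There remain the odd triples $(a,a,c)$ for which $c-a$ is divisible by the least power of $2$ exceeding $a$. It suffices to resolve $S^{n-1}/\Gamma$. Its singular set is a disjoint union of three projective spaces, and the corresponding projective bundles are
\[
P(a\lambda\oplus\R^{a})\to\RP^{c-1}\qquad\text{and two copies of}\qquad P(a\lambda\oplus\R^{c})\to\RP^{a-1}.
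\]
They all bound by the following proposition. For the first we take $e$ to be any power of $2$ exceeding $c$, and for the other two the least power of $2$ exceeding $a$.

\begin{prop}
Let $1\le a\le b$, let $e$ be a power of $2$ dividing $b-a$, and let $\lambda$ be a line bundle over a closed connected manifold $Z$ with $\lambda^{e-1}=0$. Then $P(a\lambda\oplus\R^{b})\to Z$ bounds.
\end{prop}

\begin{proof}
We compute in the polynomial ring $H^{*}(Z)[x]$. Put $y=x+\lambda$ and $q=xy$, and let $A=H^{*}(Z)[q]$. Squaring the identity $x^{2}=\lambda x+q$ repeatedly shows that $x^{e}+\lambda^{e-1}x\in A$. Hence $x^{e}\in A$, and also $y^{e}=x^{e}+\lambda^{e}\in A$. It follows that every component of
\[
\omega=(1+x)^{b}(1+y)^{a}=(1+\lambda+q)^{a}(1+x^{e})^{(b-a)/e}
\]
lies in $A$.

Let $h\in A$. By definition, $\pi_{!}h$ is the coefficient of $x^{a+b-1}$ in the remainder of $h$ modulo $x^{b}y^{a}$. Multiplying by the monic polynomial $y^{b-a}$, we see that it is also the coefficient of $x^{2b-1}$ in the remainder of $hy^{b-a}$ modulo $q^{b}$. But $hy^{b-a}\in A$, so this remainder is a polynomial in $q$ of degree less than $b$. Its degree in $x$ is at most $2b-2$. Thus $\pi_{!}h=0$, and Proposition \ref{prop:projective} applies.
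\end{proof}

\begin{thebibliography}{99}

\bibitem{BBP}
C.~Brena, E.~Bru\`e and A.~Pigati, \emph{Lower Ricci curvature bounds and the orientability of spaces}, arXiv:2412.19288.

\bibitem{BPS}
E.~Bru\`e, A.~Pigati and D.~Semola, \emph{Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below}, arXiv:2405.03839.

\bibitem{CC}
J.~Cheeger and T.~H.~Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. \textbf{46} (1997), 406--480.

\bibitem{CN}
T.~H.~Colding and A.~Naber, \emph{Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications}, Geom. Funct. Anal. \textbf{23} (2013), 134--148.

\bibitem{CF}
P.~E.~Conner and E.~E.~Floyd, \emph{Differentiable periodic maps}, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~33, Springer, Berlin, 1964.

\bibitem{Donaldson}
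S.~K.~Donaldson, \emph{Calabi--Yau metrics on Kummer surfaces as a gluing problem}, Advances in geometric analysis, Adv. Lect. Math., vol.~21, International Press, Somerville, MA, 2012, pp.~109--118.

\bibitem{GKMS}
F.~Galaz-Garc\'ia, M.~Kell, A.~Mondino and G.~Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. \textbf{275} (2018), 1368--1446.

\bibitem{Kapovitch}
V.~Kapovitch, \emph{Regularity of limits of noncollapsing sequences of manifolds}, Geom. Funct. Anal. \textbf{12} (2002), 121--137.

\bibitem{Ozuch}
T.~Ozuch, \emph{Noncollapsed degeneration of Einstein $4$-manifolds, II}, Geom. Topol. \textbf{26} (2022), 1529--1634.

\bibitem{Perelman}
G.~Perelman, \emph{Manifolds of positive Ricci curvature with almost maximal volume}, J. Amer. Math. Soc. \textbf{7} (1994), 299--305.

\bibitem{Petersen}
P.~Petersen, \emph{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

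\bibitem{Sullivan}
D.~Sullivan, \emph{Singularities in spaces}, Proceedings of Liverpool Singularities Symposium II, Lecture Notes in Math., vol.~209, Springer, Berlin, 1971, pp.~196--206.

\bibitem{Zhou}
S.~Zhou, \emph{A family of $4$-manifolds with nonnegative Ricci curvature and prescribed asymptotic cone}, arXiv:2406.02279.

\end{thebibliography}

\end{document}
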